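\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Out{\mathrm{Out}}
\def\vol{\mathrm{vol}}
\def\Vol{\mathrm{Vol}}
\def\lk{\mathrm{lk}}
\def\Min{\mathrm{Min}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\title[Finite index rigidity]{Finite index rigidity of mapping tori and special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that isomorphic finite index subgroups of the mapping torus of a torsion-free hyperbolic group have the same index, unless the monodromy has finite order. This settles the case of free-by-cyclic groups left open by the work of Lazarovich, Rahamim and Sisto. We also determine which virtually compact special groups without $\Z^3$ have this property.
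\end{abstract}

\maketitle

\section{Introduction}

In what follows, {\sl hyperbolic} means word hyperbolic, and the trivial group counts as cyclic. If $\varphi$ is an automorphism of a group $H$ then $H\rtimes_\varphi\Z$ is its {\sl mapping torus}. When $H$ is free of finite rank, the mapping torus is called {\sl free-by-cyclic}. An automorphism $\varphi$ of a finitely generated group $H$ is {\sl polynomially growing} if, for each $h\in H$, the length of the shortest conjugate of $\varphi^n(h)$ is bounded by a polynomial in $n\ge 0$. A group is {\sl of type F} if it has a finite classifying space. It is {\sl compact special} if it is the fundamental group of a compact special cube complex \cite{HW}. We often use that, in a torsion-free hyperbolic group, the commensurator of an infinite cyclic subgroup is cyclic.

\begin{defn}[see \cite{Laz,LRS}]
A group $G$ is {\sl finite index rigid} if any two isomorphic finite index subgroups of $G$ have the same index.
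\end{defn}

\begin{rem}
\label{comm}
A finite index subgroup $G_0\subset G$ is finite index rigid if and only if $G$ is. Indeed, an isomorphism between finite index subgroups of $G$ restricts to an isomorphism between finite index subgroups of $G_0$, with the same ratio of indices. In particular, a group that is virtually $K\times\Z$ is {\sl not} finite index rigid.
\end{rem}

W. Thurston \cite[Problem 3.16]{Kirby} asked for which $3$-manifolds the degree of a finite covering is determined by the manifolds involved. The hardest case, that of graph manifolds, was treated by S. Wang and Y.-Q. Wu \cite{WW} and completed by F. Yu and S. Wang \cite{YW}. These results cover mapping tori of surface groups. For free-by-cyclic groups with trivial center, M. Bridson, D. Groves, J. Hillman and G. Martin \cite{BGHM} showed that no proper finite index subgroup is isomorphic to the whole group. N. Lazarovich \cite{Laz} proved that non-elementary hyperbolic groups are finite index rigid. Together with G. Rahamim and A. Sisto \cite{LRS}, he extended this to a large class of relatively hyperbolic groups, including the free-by-cyclic groups with {\sl exponentially} growing monodromy.

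This leaves open the case of {\sl polynomial} growth. Here the free-by-cyclic group is not relatively hyperbolic \cite{Hagen}, and its $\ell^2$-Betti numbers and $\ell^2$-torsion vanish \cite{Clay}. We settle this case, and we allow any torsion-free hyperbolic group in place of the free group.

\begin{thm}
\label{main}
Let $\varphi$ be an automorphism of a torsion-free hyperbolic group $H$. The group $H\rtimes_\varphi\Z$ is finite index rigid if and only if $\varphi$ has infinite order in $\Out(H)$.
\end{thm}

\begin{cor}
\label{fbc}
The mapping torus of an automorphism of a free group of finite rank $\ge 2$ is finite index rigid if and only if its center is trivial.
\end{cor}

\begin{proof}[Proof of Corollary \ref{fbc}]
The free group has trivial center. So the mapping torus has a nontrivial central element exactly when a nonzero power of the automorphism is inner.
\end{proof}

The criterion behind Theorem \ref{main} also applies to cubulated groups.

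\begin{thm}
\label{special}
Let $G$ be a virtually compact special group that does not contain $\Z^3$. Then $G$ is finite index rigid if and only if no finite index subgroup of $G$ has infinite center.
\end{thm}

\begin{cor}
\label{raag}
The right-angled Artin group of a finite triangle-free graph is finite index rigid if and only if no vertex is adjacent to all the others.
\end{cor}

\begin{proof}[Proof of Corollary \ref{raag}]
The group is compact special of dimension $\le 2$. Its roots are unique, so an element that centralizes a finite index subgroup is central. The center is generated by the vertices that are adjacent to all the others.
\end{proof}

\begin{rem}
The hypothesis on $\Z^3$ cannot be dropped. Let $A(m,n)$ be the right-angled Artin group of a triangle $abc$ with $m$ leaves attached at $a$ and $n$ leaves attached at $b$. Send one vertex to $1\in\Z/2$ and the others to $0$. It is well known that the kernel is the group of the graph doubled along the star of that vertex (see, e.g., \cite{BKS}). Doubling at $c$ embeds $A(2,2)$ in the centerless group $A(1,1)$ with index $2$. Doubling at $a$ and then at $b$ embeds it with index $4$. We do not classify the finite index rigid special groups that contain $\Z^3$.
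\end{rem}

Section \ref{fibers} contains a general criterion for finite index rigidity. Section \ref{poly} deals with polynomially growing automorphisms. Theorems \ref{main} and \ref{special} are proved in Sections \ref{mainP} and \ref{specialP}.

\section{Adjacent fibers}
\label{fibers}

\begin{sect}
\label{known}
We rely on two rigidity theorems.
\begin{itemize}
\item[(i)] Non-elementary hyperbolic groups are finite index rigid \cite{Laz}.
\item[(ii)] Let $G\not\cong\Z$ be torsion-free and hyperbolic relative to proper subgroups $P_1,\dots,P_r$. Suppose that each $P_i$ is infinite, of type F, and not hyperbolic relative to any collection of proper subgroups. Then $G$ is finite index rigid \cite[Th. 1.1]{LRS}.
\end{itemize}
The last condition on $P_i$ holds if $P_i$ is virtually a product of $\Z$ and an infinite finitely generated group \cite{DS}.
\end{sect}

\begin{sect}
\label{volume}
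Choose a representative $K_0$ in each abstract commensurability class of finitely generated finite index rigid groups. If $K$ belongs to this class, pick isomorphic finite index subgroups $K'\subset K$ and $K_0'\subset K_0$, and put
$$\vol(K)=[K_0:K_0']/[K:K'].$$
Two choices can be compared on the intersection of the corresponding subgroups of $K$. They give the same number, because $K_0$ is finite index rigid. Thus $\vol$ is a positive isomorphism invariant, and $\vol(K')=[K:K']\,\vol(K)$ for every finite index subgroup $K'\subset K$. By Sect. \ref{known}(i), it is defined for all non-elementary hyperbolic groups.
\end{sect}

\begin{sect}
Let $G$ be a group. Two elements $y,z\in G$ of infinite order have the same {\sl direction} if $y^a=z^b$ for some nonzero integers $a,b$. We view a direction as an equivalence class of elements. The group $G$ acts on directions by conjugation. For any subgroup $L\subset G$ we write $L_v$ for the stabilizer of $v$ in $L$.
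\end{sect}

\begin{defn}
A direction $v$ is a {\sl fiber} of $G$ if $G_v$ has a finite index subgroup $K\times\langle z\rangle$, where $z\in v$ and $K$ is a non-cyclic torsion-free hyperbolic group. Two {\sl distinct} fibers are {\sl adjacent} if they have commuting representatives.
\end{defn}

A finite index subgroup of $G$ has the same directions, fibers and adjacent pairs as $G$.

\begin{rem}
\label{flat}
Suppose that $y\in v$ and $z\in w$ are commuting representatives of adjacent fibers. Then $\langle y,z\rangle\cong\Z^2$ has finite index in $G_v\cap G_w$, provided that $G$ is torsion-free. To see this, pass to powers, so that $K\times\langle y\rangle$ has finite index in $G_v$ and $z=ky^j$ with $k\in K$. We have $k\ne1$, since $v\ne w$. If an element of $K\times\langle y\rangle$ fixes $w$ then its first component commensurates $\langle k\rangle$. So the stabilizer of $w$ in this product is isomorphic to $\Z^2$.
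\end{rem}

\begin{sect}
\label{forms}
For the rest of this section, assume that $G$ is torsion-free and that the set $E$ of ordered pairs of adjacent fibers is nonempty and consists of finitely many $G$-orbits. Let $V$ be the set of fibers that occur in these pairs.

A {\sl gauge} is a function $\lambda\ge0$, defined on all representatives of all $v\in V$, such that $\lambda(z^k)=|k|\lambda(z)$ for $k\neq 0$. Put $\lambda^g(z)=\lambda(gzg^{-1})$ for $g\in G$.

Let $L\subset G$ be a finite index subgroup, and let $\lambda,\mu$ be gauges. For $v\in V$ choose a finite index subgroup $K\times\langle z\rangle\subset L_v$ as in the definition of a fiber, and put
$$m_L(v,\lambda)=\frac{\vol(K)\,\lambda(z)}{[L_v:K\times\langle z\rangle]}.$$
This number does not change if $K$ or $\langle z\rangle$ is replaced by a finite index subgroup. So, to compare it with the number given by another product $K'\times\langle z'\rangle$, we may assume $z=z'$. Intersecting the two products, we may also assume that they coincide. Then $K\cong K'$, and the numbers agree.

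For $e=(v,w)\in E$ choose commuting $y\in v\cap L$ and $z\in w\cap L$, and put
$$n_L(e,\lambda,\mu)=\frac{\lambda(y)\,\mu(z)}{[L_e:\langle y,z\rangle]},\qquad L_e=L_v\cap L_w .$$
The index is finite by Remark \ref{flat}. The fraction does not change when $y$ or $z$ is replaced by a power, so it is also independent of the choices.

For $g\in L$ we have
\begin{equation}
\label{equiv}
m_L(gv,\lambda)=m_L(v,\lambda^g),\qquad n_L(ge,\lambda,\mu)=n_L(e,\lambda^g,\mu^g).
\end{equation}
Hence, for {\sl $L$-invariant} gauges, we may form the finite sums over orbit representatives
$$M_L(\lambda)=\sum_{v\in L\backslash V}m_L(v,\lambda),\qquad
B_L(\lambda,\mu)=\sum_{e\in L\backslash E}n_L(e,\lambda,\mu).$$
Reversing the pairs shows that $B_L$ is symmetric.

These forms are modeled on the data used for graph manifolds in \cite{WW,YW}, namely the Euler characteristics of the bases of the Seifert pieces and the reciprocals of the intersection numbers of their fibers.
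\end{sect}

\begin{lem}
\label{average}
Let $L'\subset L$ be finite index subgroups of $G$. Let $\lambda$ be an $L$-invariant gauge and $\mu$ an $L'$-invariant gauge. Then $\bar\mu=\sum_{g\in L'\backslash L}\mu^g$ is $L$-invariant, and
$$M_{L'}(\mu)=M_L(\bar\mu),\qquad B_{L'}(\lambda,\mu)=B_L(\lambda,\bar\mu).$$
\end{lem}

\begin{proof}
The group $L$ permutes the summands of $\bar\mu$. The $L'$-orbits in $Lv$ correspond to the double cosets $L'gL_v$, and such a double coset consists of $[L_{gv}:L'_{gv}]$ cosets of $L'$. By the definition of $m$ and \eqref{equiv},
$$m_{L'}(gv,\mu)=[L_{gv}:L'_{gv}]\,m_L(gv,\mu)=\sum_{L'h\subset L'gL_v}m_L(v,\mu^h).$$
Summing over the double cosets gives $m_L(v,\bar\mu)$, and the first formula follows. For the second one, repeat the computation with $e$ in place of $v$ and use $\lambda^h=\lambda$.
\end{proof}

\begin{thm}
\label{criterion}
Let $G$ be a torsion-free group. If the set of pairs of adjacent fibers of $G$ is nonempty and consists of finitely many orbits, then $G$ is finite index rigid.
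\end{thm}

\begin{proof}
Let $L\subset G$ have finite index. Call an $L$-invariant gauge $\lambda$ {\sl small} for $L$ if $B_L(\lambda,\mu)\le M_L(\mu)$ for all $L$-invariant gauges $\mu$. Call it {\sl large} for $L$ if the opposite inequality holds for all such $\mu$. We claim that
\begin{equation}
\label{dual}
\max_{\lambda\ \mathrm{small}}M_L(\lambda)=\min_{\lambda\ \mathrm{large}}M_L(\lambda),
\end{equation}
and that this number is positive.

Choose elements $z_1,\dots,z_s$ whose directions represent the $L$-orbits in $V$. A finite index subgroup of the stabilizer of the direction of $z_i$ centralizes a power of $z_i$. So $z_i^a$ can be conjugate to $z_i^b$ only if $|a|=|b|$. It follows that the numbers $x_i=\lambda(z_i)$ identify the $L$-invariant gauges with $\R_{\ge0}^s$. In these coordinates $M_L$ is given by a vector $b$ with positive entries. The form $B_L$ is given by a {\sl symmetric} matrix $Q$ with nonnegative entries. No row of $Q$ vanishes, because every fiber in $V$ is adjacent to some fiber. The two sides of \eqref{dual} are
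$$\max\{b\cdot x\mid x\ge0,\ Qx\le b\},\qquad \min\{b\cdot x\mid x\ge0,\ Qx\ge b\}.$$
Since $Q$ is symmetric, these linear programs are dual to each other. A small positive multiple of $(1,\dots,1)$ is feasible for the first, and a large multiple is feasible for the second. The duality theorem of linear programming now gives the claim.

Write $\Vol(L)$ for the number \eqref{dual}. A gauge is determined by its values on $L$, and the whole construction can be carried out inside $L$. So $\Vol(L)$ depends only on the isomorphism class of $L$.

By Lemma \ref{average}, a gauge $\lambda$ that is small (resp. large) for $G$ is small (resp. large) for $L$, and $M_L(\lambda)=[G:L]\,M_G(\lambda)$. The left side of \eqref{dual} therefore gives $\Vol(L)\ge[G:L]\,\Vol(G)$, and the right side gives the opposite inequality. Thus $[G:L]=\Vol(L)/\Vol(G)$ is determined by the isomorphism class of $L$.
\end{proof}

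\section{Polynomially growing automorphisms}
\label{poly}

\begin{sect}
\label{torus}
Let $H$ be a torsion-free hyperbolic group, $G=H\rtimes_\varphi\Z$, and $\chi:G\to\Z$ the projection. The group $G$ is torsion-free. So two commuting elements of $\chi^{-1}(1)$ have the same direction only if they are equal.

The stabilizer of the direction of an element of $H$ is cyclic-by-cyclic, so such a direction is not a fiber. Now let $v$ be the direction of $z\notin H$. Applying $\chi$, we see that $G_v$ consists of the elements that commute with a nonzero power of $z$. The centralizers $C_H(z^{k!})$ form an increasing chain of fixed subgroups of automorphisms of $H$. Such subgroups are quasiconvex \cite{Neumann}, and such chains stabilize \cite{GL}. Hence, for some $m>0$, the group $H_v=C_H(z^m)$ is quasiconvex in $H$, and $H_v\times\langle z^m\rangle$ has finite index in $G_v$. We obtain the following description.

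{\it The fibers of $G$ are the directions of the elements $z\notin H$ for which $C_H(z)$ is not cyclic.}

In particular, let $G'\subset G$ be a subgroup with $\chi(G')\ne0$ and with $G'\cap H$ hyperbolic. Then fibers of $G'$ are fibers of $G$, and adjacent ones remain adjacent.
\end{sect}

\begin{lem}
\label{pairs}
If $G$ has finitely many orbits of fibers then it has finitely many orbits of adjacent pairs.
\end{lem}

\begin{proof}
Since $\chi(G_v)\ne0$ for each fiber $v$, there are finitely many $H$-orbits of fibers. Fix fibers $v,w$, and suppose that $v$ is adjacent to $hw$, where $h\in H$. The subgroup $\Z^2$ generated by commuting representatives meets $H$ nontrivially. So $H_v\cap hH_wh^{-1}$ is infinite. The quasiconvex sets $H_v$ and $hH_w$ then have two common limit points. Both pass uniformly close to a geodesic joining these points, so the distance between them is bounded independently of $h$ (cf. \cite{GMRS}). This leaves finitely many double cosets $H_vhH_w$.
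\end{proof}

\begin{sect}
\label{trees}
Suppose that $H$ is not cyclic and $\varphi$ is polynomially growing. After $\varphi$ is replaced by a positive power, $G$ acts without inversions on a tree $T$, with $H\backslash T=G\backslash T$ finite, so that one of the following holds.
\begin{itemize}
\item[(A)] $H$ is freely indecomposable. The edge stabilizers $H_e$ are infinite cyclic. For each vertex $x$ we have $G_x=H_x\times\langle t_x\rangle$ with $\chi(t_x)=1$. (The tree may be a point.)
\item[(B)] $H$ is freely decomposable, and $T$ is the Bass--Serre tree of a nontrivial one-edge splitting of $H$ over the trivial group.
\end{itemize}
This is known; see \cite{AGHK}, where these splittings are used to study homology growth. We recall where the trees come from.

In case (A) take the canonical JSJ tree of $H$ \cite{Bowditch}, or a point if $H$ is a closed surface group. A power of $\varphi$ is inner on the cyclic and the rigid vertex groups \cite{Levitt}. On a surface vertex group it induces a mapping class. This class has no pseudo-Anosov piece, since the vertex group is quasiconvex and the growth is polynomial. So a further power is a multitwist, and one refines the tree along the twisting curves.

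In case (B) take a maximal proper free factor system, relative to the Grushko factors, that is preserved by a power of $\varphi$. If it were not sporadic, that power would be fully irreducible relative to it, and some conjugacy class would grow exponentially \cite{FM,GH}. So the system is sporadic, and the corresponding one-edge splitting is invariant.
\end{sect}

\begin{thm}
\label{polythm}
Suppose that $\varphi$ is polynomially growing.
\begin{itemize}
\item[(a)] $G$ has finitely many orbits of fibers.
\item[(b)] If $G$ has no adjacent fibers then $\varphi$ has finite order in $\Out(H)$.
\end{itemize}
\end{thm}

\begin{proof}
Neither statement is affected if $\varphi$ is replaced by a positive power. We use induction on the minimal number of generators of $H$. If $H$ is cyclic then there are no fibers and $\Out(H)$ is finite. Otherwise take $T$ as in Sect. \ref{trees}.

Let $z\notin H$ be an element such that $K=C_H(z)$ is not cyclic. If $z$ had an axis in $T$ then $K$ would act on this line with cyclic edge stabilizers. It would be solvable, hence cyclic. So the fixed subtree $T^z$ is nonempty. It is $K$-invariant.

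{\bf Case (A).} Call a vertex $x$ {\sl big} if $H_x$ is not cyclic. Big vertices exist, for otherwise all vertex stabilizers in $H$ would be commensurable infinite cyclic groups, and $H$ would be cyclic. If $x$ is big then $C_H(H_x)=1$. Therefore $t_x$ is uniquely determined, and $t_{gx}=gt_xg^{-1}$ for $g\in G$. The direction of $t_x$ is a fiber.

To prove (a), we show that $z\in\langle t_x\rangle$ for some big vertex $x$. Suppose not. For a vertex $x$ of $T^z$ write $z=h\,t_x^k$ with $h\in H_x$. Then $K\cap H_x=C_{H_x}(h)$. This group is infinite cyclic, because either $H_x$ is infinite cyclic or $h\ne1$. If $e$ is an edge of $T^z$ at $x$ then $h$ normalizes $H_e$, hence centralizes it, and so $H_e\subset K\cap H_x$. Since $T^z$ is connected, the groups $K\cap H_x$ are commensurable with each other. They are permuted by $K$. Thus $K$ commensurates an infinite cyclic group and is cyclic, a contradiction.

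To prove (b), consider distinct big vertices $x,x'$ with no big vertex between them. The stabilizers in $H$ of the edges of $[x,x']$ are commensurable, so they have a common element $c\ne1$. Both $t_x$ and $t_{x'}$ centralize $c$. The element $t_x$ acts trivially on the cyclic group $C_H(c)$, so
$$C_G(c)=C_H(c)\times\langle t_x\rangle\cong\Z^2 .$$
Hence $t_x$ and $t_{x'}$ commute. As there are no adjacent fibers, $t_x=t_{x'}$. It follows that all big vertices give the same element $t_x$. This element is central in $G$, and $\varphi$ is inner.

{\bf Case (B).} Here $G_e=\langle t_e\rangle$ with $\chi(t_e)=1$ for every edge $e$. Each $H_x$ is a nontrivial proper free factor of $H$. So it is hyperbolic, and it needs fewer generators than $H$ by Grushko's theorem. The group $G_x$ is the mapping torus of a polynomially growing automorphism of $H_x$, and the induction hypothesis applies to it.

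If $T^z$ contains an edge $e$ then $z\in\langle t_e\rangle$. If $T^z$ is a single vertex $x$ then $K\subset H_x$, and $z$ represents a fiber of $G_x$. This proves (a).

Suppose that $G$ has no adjacent fibers. Then neither has any $G_x$. By induction, after passing to a power of $\varphi$, we have $G_x=H_x\times\langle t_x\rangle$ with $\chi(t_x)=1$ for all $x$. Every element of $G_x$ then centralizes a nontrivial element of $H_x$. For an edge $e=[x,x']$ we see that $C_H(t_e)$ meets both $H_x$ and $H_{x'}$ nontrivially. Since $H_x\cap H_{x'}=1$, it is not cyclic. So {\sl every} $t_e$ represents a fiber.

Now fix $x$. If $H_x$ is not cyclic then $t_x$ represents a fiber and commutes with $t_e$ for all edges $e$ at $x$. Hence all these $t_e$ equal $t_x$. If $H_x$ is cyclic then $G_x$ is abelian, and again all these $t_e$ coincide. Since $T$ is connected, $t_e$ does not depend on $e$. So it is central in $G$, and $\varphi$ is inner.
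\end{proof}

\section{Proof of Theorem \ref{main}}
\label{mainP}

Put $G=H\rtimes_\varphi\Z$. If $\varphi$ has finite order in $\Out(H)$ then $G$ is virtually $H\times\Z$, and Remark \ref{comm} applies. Assume that the order is infinite.

We use a theorem of F. Dahmani and S. Krishna M S \cite{DK}. It provides finitely many subgroups $P_i=H_i\rtimes\langle t_i\rangle$ relative to which $G$ is hyperbolic. Here $H_i$ is a quasiconvex subgroup of $H$, we have $t_i\notin H$, and $t_i$ induces a polynomially growing automorphism of $H_i$. The family may be empty, or may consist of $G$ alone. Cyclic peripheral subgroups can be discarded, so we assume $H_i\ne1$.

Let $z\notin H$ have non-cyclic centralizer in $H$. Then $z$ is not loxodromic, so it lies in a conjugate of some $P_i$. By malnormality its centralizer lies in the same conjugate. Hence every fiber of $G$ is conjugate to a fiber of some $P_i$. By Theorem \ref{polythm}(a) and Lemma \ref{pairs}, there are finitely many orbits of adjacent pairs. If there is at least one such pair, Theorem \ref{criterion} shows that $G$ is finite index rigid.

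If there is none then, by Theorem \ref{polythm}(b), each $t_i$ has finite order in $\Out(H_i)$. So $P_i\ne G$, and $P_i$ is virtually $H_i\times\Z$. It is of type F, because $H_i$ is. Now Sect. \ref{known}(ii) applies. If the family is empty then $G$ is non-elementary hyperbolic, and we use Sect. \ref{known}(i) instead. \qed

\section{Proof of Theorem \ref{special}}
\label{specialP}

\begin{sect}
\label{artin}
By Remark \ref{comm} we may assume that $G$ is nontrivial and compact special. By \cite{HW}, $G$ is a subgroup of a right-angled Artin group $A$ and acts cocompactly on a convex subcomplex $Y$ of the universal cover $X$ of the Salvetti complex. We identify the vertices of $X$ with the elements of $A$. For a set $\Lambda$ of standard generators, let $A_\Lambda$ be the subgroup it generates and $X_\Lambda\subset X$ the corresponding convex subcomplex. Let $\lk\,\Lambda$ be the set of generators outside $\Lambda$ that commute with all of $\Lambda$. Conjugates of the groups $A_\Lambda$ are called {\sl parabolic}. We use the following facts.
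\begin{itemize}
\item[(i)] If $gz^ag^{-1}=z^b$ with $ab\ne0$, then $g$ commutes with $z$. (This holds because $A$ is residually torsion-free nilpotent.) So the stabilizer of the direction of $z$ is the centralizer of $z$, and a subgroup has the same centralizer as its finite index subgroups.
\item[(ii)] Every subgroup of $A$ lies in a smallest parabolic subgroup. The normalizer of $A_\Lambda$ is $A_\Lambda\times A_{\lk\,\Lambda}$ \cite{AM}.
\item[(iii)] Let $u\ne1$ be cyclically reduced with support $\Lambda$. Decompose $\Lambda$ as a join of sets $\Lambda_1,\dots,\Lambda_k$ that are not joins, and write $u=u_1\cdots u_k$ with $u_i\in A_{\Lambda_i}$. Then $C_A(u)=\langle r_1\rangle\times\dots\times\langle r_k\rangle\times A_{\lk\,\Lambda}$, where $r_i$ is the maximal root of $u_i$ \cite{Servatius}.
\item[(iv)] A compact special group is hyperbolic relative to a finite malnormal collection of convex-cocompact subgroups, provided that every non-cyclic abelian subgroup is conjugate into one of them. In particular, it is hyperbolic if it contains no $\Z^2$ \cite{Genevois}.
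\end{itemize}
For a vertex $y$ {\sl of $Y$} put $G(y,\Lambda)=G\cap yA_\Lambda y^{-1}$. We call these subgroups {\sl standard}. The next lemma is essentially known (cf. \cite{Fioravanti}).
\end{sect}

\begin{lem}
\label{standard}
\begin{itemize}
\item[(a)] Standard subgroups are convex-cocompact, hence compact special. They form finitely many conjugacy classes in $G$.
\item[(b)] If $\Lambda$ is the join of $\Lambda_1$ and $\Lambda_2$ then $G(y,\Lambda_1)\times G(y,\Lambda_2)$ has finite index in $G(y,\Lambda)$.
\item[(c)] For every parabolic subgroup $P$ there are $y\in Y$ and $\Lambda$ such that $yA_\Lambda y^{-1}\subset P$ and $G\cap P=G(y,\Lambda)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) An element of $G$ that takes one vertex of $Y\cap yX_\Lambda$ to another belongs to $G(y,\Lambda)$. So this group acts cocompactly on $Y\cap yX_\Lambda$. There are finitely many choices of $\Lambda$, and of $y$ modulo $G$.

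(b) A convex subcomplex of a product is a product. So $Y\cap yX_\Lambda$ is the product of the complexes $Y\cap yX_{\Lambda_i}$, and $G(y,\Lambda_1)\times G(y,\Lambda_2)$ acts on it cocompactly.

(c) Let $P=gA_\Delta g^{-1}$, and let $Y'$ be the gate projection of $gX_\Delta$ to $Y$. Let $\Lambda$ be the set of labels of the edges of $Y'$. Choose a vertex $y\in Y'$, with gate $y'\in gX_\Delta$. Every hyperplane that crosses $Y'$ crosses both $Y$ and $gX_\Delta$. Every hyperplane that separates $y$ from $y'$ separates $Y$ from $gX_\Delta$. So $\Lambda\subset\Delta$, and the hyperplanes of these two kinds cross each other. Thus $y^{-1}y'$ centralizes $A_\Lambda$, and $yA_\Lambda y^{-1}=y'A_\Lambda y'^{-1}\subset P$. Finally, $G\cap P$ preserves $Y'\subset yX_\Lambda$, so it lies in $yA_\Lambda y^{-1}$.
\end{proof}

\begin{sect}
\label{central}
Let $1\ne z\in G$. The gate projection to $Y$ is $G$-equivariant and does not increase distances. So there is a vertex $y\in Y$ such that $y^{-1}zy$ is cyclically reduced. Let $\Lambda$ be its support, with join factors $\Lambda_1,\dots,\Lambda_k$, and put
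$$M=G(y,\lk\,\Lambda),\qquad N=G(y,\Lambda\cup\lk\,\Lambda).$$
By Sect. \ref{artin}(iii), $C_G(z)\subset N$. By Lemma \ref{standard}(b), the product
\begin{equation}
\label{product}
G(y,\Lambda_1)\times\dots\times G(y,\Lambda_k)\times M
\end{equation}
has finite index in $N$. It contains a power of $z$, so each $G(y,\Lambda_i)$ meets $C_G(z)$ in an infinite cyclic group. Hence $C_G(z)$ is virtually $\Z^k\times M$.

If a finite index subgroup of $G$ has a central element $z\ne1$ then $G=C_G(z)$, and $G$ is not finite index rigid by Remark \ref{comm}. From now on, $G$ has trivial center and contains no $\Z^3$.

Call $z\ne1$ {\sl singular} if $C_G(z)$ is not abelian. In this case $M$ is not abelian, by Sect. \ref{artin}(i). Therefore $k=1$ and $M$ contains no $\Z^2$, so $M$ is hyperbolic. Thus {\it the fibers of $G$ are the directions of the singular elements.}
\end{sect}

\begin{sect}
{\bf Case 1.} Suppose that $G$ has two non-abelian subgroups that centralize each other.

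Write $K^\perp=C_G(K)$. Let $W$ be the set of subgroups $K\subset G$ such that $K=K^{\perp\perp}$ and both $K$ and $K^\perp$ are non-abelian. It is nonempty. Take $K\in W$. Every nontrivial $z\in K^\perp$ is singular, so $C_G(z)$ is virtually a product of $\Z$ and a hyperbolic group. Such a group cannot contain both $K$ and $K^\perp$, as neither is virtually abelian. Hence $K\cap K^\perp=1$, that is, $K$ and $K^\perp$ have trivial center.

For $1\neq z\in K^\perp$ we have $C_A(z)=\langle r\rangle\times P_z$, where $r$ is a root of $z$ and $P_z$ is parabolic. We claim that $K\subset P_z$. Indeed, let $g=r^jp\in K$ with $p\in P_z$ and $j\ne0$. By Sect. \ref{artin}(iii), $C_A(g)\subset C_A(r)$. Then $z$ is central in $K^\perp$, which is impossible.

It follows that the smallest parabolic subgroup $P$ containing $K$ centralizes $K^\perp$, so $K=G\cap P$. By Lemma \ref{standard}(c) and the minimality of $P$, we have $P=yA_\Lambda y^{-1}$ for some $\Lambda$ and some $y\in Y$. In particular, $W$ consists of finitely many $G$-orbits. The normalizer $N_G(K)$ normalizes $P$. By Sect. \ref{artin}(ii) and Lemma \ref{standard}(b), it contains $K\times K'$ with finite index, where $K'=G(y,\lk\,\Lambda)$. The group $K'$ contains a finite index subgroup of $K^\perp$, so it is not abelian. Neither $K$ nor $K'$ contains $\Z^2$. So both are non-elementary hyperbolic.

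The product $K\times K'$ is finite index rigid. Indeed, in a finite index subgroup $U$ the elements with non-abelian centralizer form the set $(U\cap K)\cup(U\cap K')$. So the abstract group $U$ determines the unordered pair of subgroups $U\cap K$, $U\cap K'$. Hence it determines the number
$$\frac{\vol(U\cap K)\,\vol(U\cap K')}{[U:(U\cap K)\times(U\cap K')]}=[K\times K':U]\,\vol(K)\,\vol(K').$$

For a finite index subgroup $L\subset G$ we may therefore put
$$S(L)=\sum_{K\in L\backslash W}\vol\big(L\cap N_G(K)\big)>0 .$$
Counting double cosets as in Lemma \ref{average} gives $S(L)=[G:L]\,S(G)$. By Sect. \ref{artin}(i), the map $K\mapsto K\cap L$ is an $L$-equivariant bijection from $W$ to the set defined in the same way for $L$. So $S(L)$ depends only on the isomorphism class of $L$, and $G$ is finite index rigid.
\end{sect}

\begin{sect}
{\bf Case 2.} Suppose that Case 1 does not occur.

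Let $z$ be singular, and keep the notation of Sect. \ref{central}. The group $C_G(M)$ is abelian and meets $M$ trivially. Since there is no $\Z^3$, it is cyclic. It contains $z$, $G(y,\Lambda)$ and the center of $C_G(z)$. So the product \eqref{product} centralizes $z$, and $C_G(z)=N$ by Sect. \ref{artin}(i). Thus $C_G(z)$ is standard and has cyclic center. By Lemma \ref{standard}(a), there are finitely many orbits of fibers.

Let $z_1,\dots,z_s$ represent them. The group $C_G(z_i)$ acts cocompactly on the minimal set $\Min(z_i)$ of $z_i$ in the CAT(0) space $Y$ \cite{Ruane}. If $z_i$ and $gz_jg^{-1}$ represent adjacent fibers then they commute. By the flat torus theorem \cite[Th. II.7.1]{BH}, $\Min(z_i)$ meets $g\,\Min(z_j)$. Since the action is proper, $g$ lies in one of finitely many double cosets $C_G(z_i)\,g\,C_G(z_j)$. So there are finitely many orbits of adjacent pairs. If there is at least one, we apply Theorem \ref{criterion}.

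Assume that there is none, so that commuting singular elements have the same centralizer. Let $\mathcal H$ consist of the centralizers of singular elements (the {\sl first kind}) and of the non-cyclic centralizers $C_G(z)$, $z\ne1$, that contain no singular element (the {\sl second kind}). A member of the second kind is abelian and is the centralizer of each of its nontrivial elements. We check the hypotheses of Sect. \ref{artin}(iv).

{\it The members of $\mathcal H$ are standard.} We have seen this for the first kind. Let $C=C_G(z)$ be of the second kind. At least two factors of \eqref{product} are nontrivial, and each nontrivial factor meets $C$ nontrivially. So every factor centralizes a nontrivial element of $C$ and lies in $C$. By Sect. \ref{artin}(i), $C=N$.

{\it Every non-cyclic abelian subgroup lies in a member of $\mathcal H$.} It lies in $C_G(z)$ for some $z\ne1$. If $C_G(z)\notin\mathcal H$ then it is abelian and contains a singular element $u$. So it lies in $C_G(u)$.

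{\it Members $C,C'$ with a common element $g\ne1$ coincide.} Suppose that $C$ is of the second kind, so $C=C_G(g)$. It contains the center of $C'$. Hence $C'$ is of the second kind too, and $C'=C_G(g)$. Suppose now that $C=C_G(u)$ and $C'=C_G(u')$ with $u,u'$ singular. If $g$ is singular then $C=C_G(g)=C'$. If it is not, then $u$ and $u'$ lie in the abelian group $C_G(g)$, and again $C=C'$.

{\it Each member $C=C_G(z)$ is its own normalizer.} An element $h$ that normalizes $C$ normalizes the center of $C$. By the flat torus theorem, a power of $h$ centralizes this center. So $h$ commutes with $z$.

Thus $G$ is hyperbolic relative to representatives of the finitely many conjugacy classes in $\mathcal H$. They are of type F, and they are proper because $G$ has trivial center. By Sect. \ref{central}, each is virtually a product of $\Z$ and an infinite finitely generated group. So $G$ is finite index rigid by Sect. \ref{known}(ii), or by Sect. \ref{known}(i) if $\mathcal H$ is empty. \qed
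\end{sect}

\end{document}
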